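# Smooth Skyrmions with Any Number of Rings in the Two-Dimensional Manakov System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the focusing two-dimensional Manakov system, without a trap or spin-orbit coupling, has smooth skyrmions of every degree with every finite or infinite number of rings. Their density never vanishes, and their spin rotates strictly monotonically with the radius, reversing once in each ring. Exponentially localized skyrmions with finitely many rings are obtained by maximizing a product of two Schrödinger eigenvalues. Skyrmions with infinitely many rings are obtained from an explicit interval of initial data. Both constructions rest on an exact identity for the Wronskian of the two components. The infinite-ring solutions are smooth counterparts of those reported by Javed, Al Sakkaf and Al Khawaja, which we show to be singular at the origin. We also determine the stability of both families. The localized skyrmions collapse under arbitrarily small perturbations. The infinite-ring skyrmions have infinitely many real unstable eigenvalues and are nonlinearly unstable.

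## I. Introduction

The two-component nonlinear Schrödinger equation with equal self- and cross-interactions, known as the Manakov system [1], governs spin-1/2 condensates and two-mode beams in Kerr media. In two dimensions it is not integrable, and its textured states are known mainly from computation. Composite solitons with a vortex in one component were proposed in Ref. [2] and computed for Kerr and saturable media in Refs. [3, 4]. For defocusing interactions, vortex–bright solitons and their multi-ring excitations were computed in Refs. [5, 6]. In magnets, textures with several concentric spin reversals are known as $k\pi$ or target skyrmions [7].

Rigorous results are fewer. Lin and Wei [8] constructed half-skyrmions, with a spike in one component and a vortex in the other, by Lyapunov–Schmidt reduction. Radial solutions with prescribed numbers of nodes and no vorticity were found for repulsive or weak coupling in Refs. [9, 10]. Oscillating radial solutions of a cubic Helmholtz system in three dimensions were obtained in Ref. [11].

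Javed, Al Sakkaf and Al Khawaja [12] looked for ring skyrmions in the focusing Manakov system. Their analytical solutions either diverge at the origin or carry no texture. Their main result is a numerical family with infinitely many rings of alternating spin. From an energy calculation they concluded that such states can be stable, the two spin components protecting each other against collapse. We show below that the textured solutions of their reduced equations have infinite energy near the origin. It therefore remains to decide whether smooth ring skyrmions exist, and whether they are stable.

We answer the first question for every degree and every number of rings, and we determine the stability of all the resulting solutions.

- For each finite $k$ there is a one-parameter family of exponentially localized skyrmions with exactly $k$ rings (Theorem 6).
- The stationary equation considered in Ref. [12] has a one-parameter family of smooth skyrmions with infinitely many rings (Theorem 7).
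- All these skyrmions are unstable (Theorems 8 and 9).

To our knowledge, this is the first existence proof for multi-ring skyrmions in this system. No numerical input is used.

Some of our tools are adapted from earlier work. The link between optimal Schrödinger eigenvalues and coupled nonlinear equations comes from the finite-rank Lieb–Thirring problem of Frank, Gontier and Lewin [13]. Our Wronskian identity is a radial version of the second integral of the Garnier system [14]. Appendix A uses a weighted energy of the type in Refs. [15, 16]. The instability proof uses a Birman–Schwinger argument, related to the index criteria of Jones and Grillakis [17].

In Sec. II we define ring skyrmions. Section III gives the radial equations and the Wronskian identity. In Sec. IV we construct the solutions, and in Sec. V we study their stability. Section VI summarizes the results and their limits. Two calculations are placed in the appendices.

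## II. Two-dimensional skyrmions

The spinor $\Psi:\mathbb R^2\times\mathbb R\to\mathbb C^2$ obeys
$$i\partial_t\Psi=-\Delta\Psi-\gamma|\Psi|^2\Psi .\tag{1}$$
We take $\gamma>0$, as in the computations of Ref. [12], and rescale to $\gamma=1$. Fix an integer $\ell\ge1$; negative $\ell$ follows by reflection. In polar coordinates $(\rho,\phi)$ we consider
$$\Psi=\begin{pmatrix}u(\rho)\,e^{i\mu t}\\ v(\rho)\,e^{i\ell\phi+i\nu t}\end{pmatrix},\qquad u=\sqrt n\cos\omega,\quad v=\sqrt n\sin\omega,\tag{2}$$
with $u,v$ real. The unit spin vector is
$$\mathbf m=\frac{\Psi^\dagger\boldsymbol\sigma\Psi}{n}=(\sin2\omega\cos\chi,\ \sin2\omega\sin\chi,\ \cos2\omega),\qquad \chi=\ell\phi+(\nu-\mu)t .$$
The topological charge of an annulus $\rho_1<\rho<\rho_2$ is
$$\frac1{4\pi}\iint \mathbf m\cdot(\partial_\rho\mathbf m\times\partial_\phi\mathbf m)\,d\rho\,d\phi=\ell\,[\sin^2\omega(\rho_2)-\sin^2\omega(\rho_1)] .$$

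**Definition.** For $k\in\{1,2,\dots,\infty\}$, a *$k$-ring skyrmion of degree $\ell$* is a smooth solution (2) of Eq. (1) such that $n>0$ everywhere, $\omega(0)=0$, $\omega'>0$ for $\rho>0$, and $\omega(\infty)=k\pi/2$.

The $j$th ring is the region $(j-1)\pi/2<\omega<j\pi/2$. Across it the spin passes from one pole to the other, and it carries the charge $(-1)^{j-1}\ell$. For finite $k$ the total charge is $\ell$ if $k$ is odd and $0$ if $k$ is even.

## III. Reduction to a radial Manakov system

Substitution of (2) into (1) gives
$$u''+\frac{u'}\rho+(n-\mu)u=0,\qquad v''+\frac{v'}\rho-\frac{\ell^2}{\rho^2}v+(n-\nu)v=0,\qquad n=u^2+v^2 .\tag{3}$$
Both equations have the form
$$f''+\frac{f'}\rho-\frac{m^2}{\rho^2}f+(n-\kappa)f=0.\tag{4}$$
We call $m$ the sector and $\kappa$ the frequency. A solution is *regular* if $f/\rho^m$ extends to a smooth even function that is positive at $0$. Regular solutions of (3) give smooth spinors. The rotation of the spin is measured by the Wronskian
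$$w=\rho(uv'-vu')=\rho\,n\,\omega',\qquad w'=\frac{\delta(\rho)}{\rho}\,uv,\qquad \delta(\rho)=\ell^2+(\nu-\mu)\rho^2 .\tag{5}$$

In both numerical ansätze of Ref. [12] the two components have the same winding number and the same frequency. The Wronskian is then a constant, called $c_1$ there, and a texture requires $c_1\neq0$.

**Proposition 1.** *If $U=(u,v)$ has constant Wronskian $c_1\ne0$, then $\int_0^1|U'|^2\rho\,d\rho=\infty$.*

*Proof.* If the integral were finite, the Cauchy–Schwarz inequality would give $|U(\rho)|^2\le C(1+|\ln\rho|)$ on $(0,1)$. Since $|c_1|\le\rho|U||U'|$, we would have $\rho|U'|^2\ge c_1^2/[C\rho(1+|\ln\rho|)]$, which is not integrable. ∎

With $\ell\ge1$ the Wronskian starts from zero, and the task is to prevent it from returning to zero. The following identity does this. It covers both the nonlinear system, where $u=\sqrt\varepsilon\,y$, and a linear mode guided by a scalar vortex, where $\varepsilon=0$.

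**Lemma 2.** *Let $y$ and $v$ be regular solutions of (4) in the sectors $0$ and $\ell$, with the same frequency $\kappa$. Suppose $y(0)=1$ and $n=\varepsilon y^2+v^2$ with $\varepsilon\ge0$. Then $w_y=\rho(yv'-vy')$ satisfies*
$$\frac{w_y^2}{\ell^2}=2y'^2+(n-2\kappa)y^2+2\kappa-\varepsilon+4\int_0^\rho\frac{y'(r)^2}{r}\,dr .\tag{6}$$

*Proof.* Since $w_y'=\ell^2yv/\rho$,
$$(w_y^2/\ell^2)'=y^2(v^2)'-v^2(y^2)'=y^2n'-n(y^2)' .$$
The equation for $y$ gives
$$[2y'^2+(n-2\kappa)y^2]'=-4y'^2/\rho+y^2n'-n(y^2)' .$$
Subtract and integrate, using $w_y(0)=y'(0)=0$ and $n(0)=\varepsilon$. ∎

## IV. Solving the Manakov system

### A. Eigenvalue maximization

Let $W\in L^2(\mathbb R^2)$ be real and radial, and write $\|\cdot\|$ for the $L^2$ norm. Let $H_m(W)$ be the restriction of $-\Delta-W$ to functions $f(\rho)e^{im\phi}$. Its essential spectrum is $[0,\infty)$ and its negative eigenvalues are simple. Denote its min–max values by
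$$-e_{m,0}(W)\le-e_{m,1}(W)\le\dots\le0 .$$

We use the Sturm oscillation theorem [18] in the following form. Suppose $W$ is smooth and tends to zero, and let $\kappa>0$. Then the number of indices $j$ with $e_{m,j}(W)>\kappa$ equals the number of zeros in $(0,\infty)$ of the regular solution of (4) with $n=W$. In particular, the eigenfunction belonging to $e_{m,j}>0$ has exactly $j$ zeros.

We need four further facts.

(i) The scaling $W\mapsto\sigma W(\sqrt\sigma\,\cdot)$ multiplies both $e_{m,j}(W)$ and $\|W\|^2$ by $\sigma$.

(ii) The Gagliardo–Nirenberg inequality gives $e_{m,j}(W)\le C\|W\|^2$.

(iii) For $W_*=(1+\rho)^{-3/2}\in L^2$ and $\eta>0$, all $e_{m,j}(\eta W_*)$ are positive. Indeed, normalized test functions on disjoint annuli of size $R\to\infty$ have kinetic energy $O(R^{-2})$ and potential energy of order $-R^{-3/2}$.

(iv) Each $e_{m,j}$ is weakly sequentially continuous. To see this, note that the $H^1$ functions of one sector embed compactly in $L^4$ [19]. If $W_i\rightharpoonup W$, it follows that $\int(W_i-W)|f|^2\to0$ uniformly for $\|f\|_{H^1}\le1$ in that sector. The quadratic forms thus converge in form norm, and so do their min–max values.

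For integers $p,q\ge0$ and $0\le\theta<1$, define
$$S_\theta=\sup_{W\neq0}\frac{e_{0,p}(W)^\theta\,e_{\ell,q}(W)^{1-\theta}}{\|W\|^2},\tag{7}$$
where the first factor is omitted for $\theta=0$.

**Theorem 3.** *The supremum (7) is attained. For $0<\theta<1$, every maximizer is the density $n=u^2+v^2$ of a regular, exponentially decaying solution of (3) with $\mu,\nu>0$. The components $u$ and $v$ have exactly $p$ and $q$ zeros in $(0,\infty)$, and*
$$\frac{\mu\|u\|^2}{\mu\|u\|^2+\nu\|v\|^2}=\theta .\tag{8}$$
*For $\theta=0$, every maximizer is the density of a decaying scalar vortex $(0,v)$ with $q$ zeros.*

*Proof.* By (ii) and (iii), $0<S_\theta<\infty$. By (i) we may take a maximizing sequence with $\|W_i\|=1$. By (iv), the numerator in (7) equals $S_\theta$ at a weak limit $W$. Since $\|W\|\le1$, this $W$ is a maximizer.

Now let $W$ be any maximizer, scaled so that $\|W\|=1$, and let $\theta>0$. Then $\mu=e_{0,p}(W)$ and $\nu=e_{\ell,q}(W)$ are positive. They correspond to simple isolated eigenvalues, with normalized real radial profiles $f$ and $g$. Their derivatives in a radial direction $Z\in L^2$ are $\int Zf^2$ and $\int Zg^2$. Differentiating the logarithm of (7) gives
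$$\frac\theta\mu f^2+\frac{1-\theta}\nu g^2=2W .$$
Hence
$$u=\sqrt{\frac{\theta}{2\mu}}\,f,\qquad v=\sqrt{\frac{1-\theta}{2\nu}}\,g$$
satisfy $u^2+v^2=W$, and therefore (3) and (8).

The functions $u$ and $ve^{i\ell\phi}$ lie in $H^2$, so they are bounded and tend to zero. Elliptic regularity makes them smooth, and we choose their signs so that they are regular. Since $\mu,\nu>0$, they decay exponentially together with their derivatives. The oscillation theorem counts their zeros. For $\theta=0$ the same argument applies with $u=0$. ∎

The ratio (8) is scale invariant, so different values of $\theta$ give inequivalent solutions.

### B. Skyrmions with finitely many rings

Counting nodes does not yet give a skyrmion. The zeros of $u$ and $v$ could coincide or fail to alternate. We exclude this through an ordering of eigenvalues.

**Lemma 4.** *Let $(0,V)$ be a decaying scalar vortex solution of (3), with frequency $\nu>0$ and $q$ zeros in $(0,\infty)$. Then $e_{0,q+1}(V^2)<\nu$.*

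*Proof.* Scale to $\nu=1$. Let $y$ be the regular solution of (4) with $m=0$, $n=V^2$, $\kappa=1$ and $y(0)=1$. Lemma 2 with $\varepsilon=0$ gives
$$w_y^2/\ell^2\ge2y'^2+(V^2-2)y^2+2 .\tag{9}$$
Appendix A shows that $h=V'^2-V^2+V^4/2$ is positive on $(0,\infty)$. If $w_y$ vanished at some $\rho>0$, then $(y,y')=a(V,V')$ there for some real $a$. Inequality (9) would read $0\ge2a^2h+2$, which is impossible.

Thus $w_y>0$ on $(0,\infty)$, and $\arg(y+iV)$ increases strictly from $0$. It stays below $(q+1)\pi$, because $V$ has only $q$ zeros. So $y$ has at most $q+1$ zeros, and $e_{0,q+1}\le1$.

If equality held, $y$ would be an eigenfunction, and $y,y',w_y$ would all tend to zero. This contradicts (9). ∎

**Lemma 5.** *Let $(u,v)$ be a regular, exponentially decaying solution of (3) with $\mu,\nu>0$. Suppose that $v$ has $q$ zeros and $u$ has $p\in\{q,q+1\}$ zeros. If $p=q=0$, or if*
$$e_{0,q+1}(n)<\nu ,\tag{10}$$
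*then $(u,v)$ is a $(p+q+1)$-ring skyrmion. Moreover $\mu>\nu$ if $p=q$, and $\mu<\nu$ if $p=q+1$.*

*Proof.* For a regular solution $f$ of (4), introduce Prüfer variables by $f=R_f\sin A_f$ and $\rho f'=R_f\cos A_f$, with $A_f(0^+)\in(0,\pi/2]$. Then
$$A_f'=\rho^{-1}\cos^2A_f+[\rho(n-\kappa)-m^2/\rho]\sin^2A_f .$$
The angle crosses multiples of $\pi$ only upwards, and does so exactly at the zeros of $f$.

Let $f$ and $g$ have parameters $(m_1,\kappa_1)$ and $(m_2,\kappa_2)$. For any integer $j$, the difference $D=A_f-A_g-j\pi$ satisfies
$$D'=b(\rho)D+\rho^{-1}\big[m_2^2-m_1^2+(\kappa_2-\kappa_1)\rho^2\big]\sin^2A_g ,$$
with $b$ continuous on $(0,\infty)$. This gives a comparison rule. While the bracket is positive, $D\ge0$ at one point implies $D>0$ afterwards. While it is negative, $D\le0$ implies $D<0$ afterwards.

Put $d=A_u-A_v$. Its bracket is $\delta(\rho)$, and $d(0^+)\in(0,\pi/2)$. Also
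$$w=R_uR_v\sin d=-\int_\rho^\infty\frac{\delta(r)}{r}\,uv\,dr .\tag{11}$$
We show that $0<d<\pi$ everywhere.

*Case $p=q+1$.* Here (10) says that $\mu<\nu$. So $\delta>0$ and $d>0$ everywhere. For large $\rho$ the node counts give $d<2\pi$ and $uv<0$. Then (11) gives $w>0$, and hence $d<\pi$, for large $\rho$. By the comparison rule, $d<\pi$ everywhere.

*Case $p=q$.* For large $\rho$ we have $|d|<\pi$ and $uv>0$. If $\mu\le\nu$, then $\delta>0$ and $d>0$, so $w>0$ for large $\rho$. This contradicts the integral in (11). Hence $\mu>\nu$, and $\delta$ changes sign once, from positive to negative.

Now (11) gives $0<d<\pi$ for large $\rho$. The comparison rule gives $d>0$ up to the zero of $\delta$. It also gives $d>0$ beyond that zero, since a value $d\le0$ there would persist.

If $q=0$, both angles lie in $(0,\pi)$, so $d<\pi$. For $q\geq1$, let $y$ be the regular solution of (4) in sector $0$ with frequency $\nu$. Near the origin $\rho(yu'-uy')=(\mu-\nu)\int_0^\rho r\,uy\,dr>0$. Thus $A_y>A_u$ there, and by comparison everywhere.

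Suppose that $d\ge\pi$ at some point. Then $A_y-A_v>\pi$ from that point on, because the bracket for this pair is $\ell^2$. So $y$ has at least $q+1$ zeros. By (10) it has exactly $q+1$ zeros and is not an eigenfunction. Therefore $yy'>0$ for large $\rho$, which means $A_y<(q+\frac32)\pi$. But $vv'<0$ for large $\rho$, which means $A_v>(q+\frac12)\pi$. These two bounds contradict $A_y-A_v>\pi$.

In both cases $w>0$ on $(0,\infty)$, so $n>0$ and $\omega'>0$. For large $\rho$, the node counts place $\omega$ between $(p+q)\pi/2$ and $(p+q+1)\pi/2$. Finally, $u'/u\to-\sqrt\mu$ and $v'/v\to-\sqrt\nu$. Hence $u/v\to0$ if $p=q$, and $v/u\to0$ if $p=q+1$. In either case $\omega(\infty)=(p+q+1)\pi/2$. ∎

**Theorem 6.** *Let $\ell,k\ge1$ be integers, and set $p=\lfloor k/2\rfloor$ and $q=\lfloor(k-1)/2\rfloor$. There is $\theta_0\in(0,1]$ such that, for $0<\theta<\theta_0$, every maximizer of (7) gives an exponentially localized $k$-ring skyrmion of degree $\ell$. For $k=1$ one can take $\theta_0=1$.*

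*Proof.* The case $k=1$ follows from Theorem 3 and Lemma 5. For $k\geq2$ it suffices to prove (10) for small $\theta$.

Let $W_0\ge0$ be a normalized maximizer for $\theta=0$. By (iii) and the monotonicity of eigenvalues in the potential,
$$e_{0,p}(W_0+\eta W_*)>0,\qquad e_{\ell,q}(W_0+\eta W_*)\ge S_0 .$$
Using this potential in (7), and letting first $\theta\to0$ and then $\eta\to0$, we get $\liminf_{\theta\to0}S_\theta\ge S_0$.

Suppose (10) fails for normalized maximizers $W_i$ with $\theta_i\to0$. Pass to a subsequence with $W_i\rightharpoonup W$. By (ii),
$$S_{\theta_i}\le C^{\theta_i}e_{\ell,q}(W_i)^{1-\theta_i},$$
so (iv) gives $e_{\ell,q}(W)\ge S_0$. Since $\|W\|\le1$, $W$ is a maximizer for $\theta=0$. By Theorem 3 it is the density of a scalar vortex with $q$ zeros.

Lemma 4 now gives $e_{0,q+1}(W)<e_{\ell,q}(W)$. By (iv) the same inequality holds for $W_i$ when $i$ is large. This is (10), a contradiction. ∎

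### C. Skyrmions with infinitely many rings

We now take $\mu=\nu=0$, the time-independent case treated numerically in Ref. [12]. Scaling lets us prescribe
$$u(0)=\sqrt\varepsilon,\qquad \lim_{\rho\to0}v/\rho^\ell=1 .\tag{12}$$
The usual contraction argument gives a unique regular local solution.

**Theorem 7.** *Let*
$$0<\varepsilon\le\frac1{4(\ell+1)^2(2\ell+1)} .$$
*Then the solution of (3) and (12) with $\mu=\nu=0$ is global and is an $\infty$-ring skyrmion of degree $\ell$. There are constants $c,C,\Omega>0$ such that, as $\rho\to\infty$,*
$$C^{-1}\le\rho^{2/3}n\le C,\qquad \rho\,n\,\omega'\to c,\qquad \omega\sim\tfrac32\Omega\rho^{2/3}.\tag{13}$$
*The outer radius of the $j$th ring is asymptotic to $(j\pi/3\Omega)^{3/2}$.*

*Proof.* **Global existence.** Set $s=\frac32\rho^{2/3}$ and $Y=\rho^{1/3}(u+iv)$. With dots denoting $d/ds$, system (3) becomes
$$\ddot Y+|Y|^2Y=\frac{9i\ell^2\operatorname{Im}Y-Y}{4s^2}.\tag{14}$$
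The energy $\mathcal E=\frac12|\dot Y|^2+\frac14|Y|^4$ obeys $|\dot{\mathcal E}|\le Cs^{-2}(1+\mathcal E)$. So the solution is global, $Y$ and $\dot Y$ are bounded at infinity, and $\mathcal E$ has a limit $\mathcal E_\infty$. Furthermore $w=\operatorname{Im}(\bar Y\dot Y)$ and $\dot w=O(s^{-2})$, so $w$ has a limit $c$.

**Positivity of the Wronskian.** Put $y=u/\sqrt\varepsilon$ and $z=v/\rho^\ell$. Then
$$(\rho y')'=-\rho ny,\qquad (\rho^{2\ell+1}z')'=-\rho^{2\ell+1}nz .$$
As long as $y,z>0$ and $\rho\le1$, both functions decrease from $1$, and $n\le\varepsilon+\rho^2$. Integrating twice gives
$$1-y,\ 1-z\le\varepsilon/4+1/16<1/10 .$$
Hence $y,z\ge9/10$ on all of $[0,1]$, and (5) gives $w>0$ on $(0,1]$.

On this interval $ny\ge(9/10)^3\rho^{2\ell}$, so $-y'\ge(9/10)^3\rho^{2\ell+1}/(2\ell+2)$. Since $(9/10)^6>1/2$,
$$\beta:=4\int_0^1\frac{y'^2}{r}\,dr-\varepsilon\ \ge\ \frac{(9/10)^6}{2(\ell+1)^2(2\ell+1)}-\varepsilon>0 .$$
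Lemma 2 with $\kappa=0$ now gives $w^2=\varepsilon w_y^2\ge\varepsilon\ell^2\beta$ for all $\rho\ge1$. Thus $w>0$ on $(0,\infty)$ and $c>0$. In particular $n>0$ and $\omega'>0$.

**Asymptotics.** Because $|Y||\dot Y|\ge w$, the modulus $|Y|$ is bounded below at infinity. This proves the first two statements in (13).

Every sequence $s_i\to\infty$ has a subsequence along which $Y(s_i+\cdot)$ converges in $C^1_{\rm loc}$. The limit solves
$$\ddot Y_\infty+|Y_\infty|^2Y_\infty=0,\tag{15}$$
with energy $\mathcal E_\infty$ and angular momentum $c$. By Appendix B there are $T>0$ and $\Theta$, depending only on $(\mathcal E_\infty,c)$, such that
$$Y_\infty(x+T)=e^{i\Theta}Y_\infty(x),\qquad \pi/2<\Theta<\pi .\tag{16}$$
Here $\Theta$ is the increase of $\arg Y_\infty$ over any interval of length $T$. Hence $\omega(s+T)-\omega(s)\to\Theta$, and $\omega\sim\Omega s$ with $\Omega=\Theta/T$. ∎

At large distances these skyrmions obey the relation $\omega'=c_1/(\rho n)$ of Ref. [12] to leading order, with $c_1=c$. The vortex in the second component builds up this constant from zero, which removes the singularity of Proposition 1.

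## V. Stability of the skyrmions

For the localized skyrmions, the classical virial argument [20] applies.

**Theorem 8.** *Let $\Psi_*$ be the initial value of any solution from Theorem 3. For every $\eta>0$, the solution of (1) with initial value $(1+\eta)\Psi_*$ blows up in finite time.*

*Proof.* Let $E=\int(|\nabla\Psi|^2-\frac12|\Psi|^4)$ be the conserved energy. Solutions in $H^1$ with finite variance satisfy
$$\frac{d^2}{dt^2}\int|x|^2|\Psi|^2=8E .$$
The density of the standing wave is constant in time, so $E(\Psi_*)=0$. Therefore
$$E((1+\eta)\Psi_*)=[(1+\eta)^2-(1+\eta)^4]\,\|\nabla\Psi_*\|^2<0 .$$
A global solution would eventually have negative variance. ∎

This argument does not apply to the infinite-ring skyrmions, whose mass is infinite by (13). Their instability comes from the rings themselves.

**Theorem 9.** *Let $\Psi_*$ be a skyrmion from Theorem 7. The linearization of (1) at $\Psi_*$ has infinitely many positive eigenvalues $\lambda_M\to0$, with eigenfunctions in $H^2(\mathbb R^2)$. Moreover, there is $\eta_0>0$ such that solutions starting arbitrarily close to $\Psi_*$ in $H^2$ reach the distance $\|\Psi(t)-\Psi_*\|_{H^2}\ge\eta_0$.*

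*Proof.* **Step 1: a scalar eigenvalue problem.** Write $U=(u,v)$, $H_m=H_m(n)$ and $H=\operatorname{diag}(H_0,H_\ell)$. Perturb $U$ to $U+\xi+i\zeta$, with $\xi,\zeta$ real and radial, keeping the angular factors in (2). The linearized equations are
$$\xi_t=H\zeta,\qquad \zeta_t=-H\xi+2(U\cdot\xi)U .\tag{17}$$
For $\lambda>0$ let $F_\lambda(x)=x/(x^2+\lambda^2)$. On $L^2(\rho\,d\rho)$ define the real self-adjoint operator
$$K(\lambda)=2uF_\lambda(H_0)u+2vF_\lambda(H_\ell)v .$$
Suppose $K(\lambda)f=f$ with $f\ne0$ real, and put
$$\xi=F_\lambda(H)Uf,\qquad \zeta=\lambda(H^2+\lambda^2)^{-1}Uf .$$
Then $2U\cdot\xi=f$, $\lambda\xi=H\zeta$ and $\lambda\zeta=-H\xi+Uf$. So $e^{\lambda t}(\xi,\zeta)$ is a nonzero $H^2$ solution of (17).

The operator $K(\lambda)$ is compact, since $u$ and $v$ vanish at infinity. It is norm continuous in $\lambda$, and $\|K(\lambda)\|\le C/\lambda$. Its max–min values $\tau_1(\lambda)\ge\tau_2(\lambda)\ge\dots\ge0$ are therefore continuous and vanish as $\lambda\to\infty$. Also $\tau_M\to0$ as $M\to\infty$, uniformly on each half-line $\lambda\ge\lambda_*>0$.

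It thus suffices to find, for each $M$, some $\lambda$ with $\tau_M(\lambda)>1$. Continuity then gives $\lambda_M$ with $\tau_M(\lambda_M)=1$, and the uniform decay forces $\lambda_M\to0$.

**Step 2: the far field.** Choose $\rho_i\to\infty$ such that $Y(s(\rho_i)+\cdot)\to Y_\infty$, as in Sec. IV C. Put $\sigma_i=\rho_i^{1/3}$ and $x=(\rho-\rho_i)/\sigma_i$. The unitary map $f\mapsto(\sigma_i\rho)^{1/2}f$ onto $L^2((-\sigma_i^2,\infty),dx)$ transforms $\sigma_i^2H_m$ into
$$P_{m,i}=-\partial_x^2+\frac{m^2-1/4}{(x+\sigma_i^2)^2}-\sigma_i^2n .$$
Moreover $\sigma_i(u+iv)\to Y_\infty(x)$ locally uniformly.

Let $P=-\partial_x^2-|Y_\infty|^2$ on $L^2(\mathbb R)$. For $g\in C_c^\infty(\mathbb R)$ we have $P_{m,i}g\to Pg$, and such functions form a core for $P$. Hence the resolvents $(P_{m,i}\pm i\lambda)^{-1}$, extended by zero, converge strongly to $(P\pm i\lambda)^{-1}$. So $F_\lambda(P_{m,i})\to F_\lambda(P)$ strongly.

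Since $F_{\lambda/\sigma^2}(H_m)=\sigma^2F_\lambda(\sigma^2H_m)$, the quadratic form of $K(\lambda/\sigma_i^2)$ converges, on compactly supported functions of $x$, to that of
$$K_\infty(\lambda)=\bar Y_\infty F_\lambda(P)Y_\infty+Y_\infty F_\lambda(P)\bar Y_\infty .$$

**Step 3: the spectrum of $K_\infty(\lambda)$ exceeds $1$ for small $\lambda$.** By (16), $P$ is $T$-periodic. Let $P_\alpha$ be its Floquet fiber, with boundary condition $g(x+T)=e^{i\alpha}g(x)$, and let $\mathcal D$ be its discriminant. A real number $z$ is an eigenvalue of $P_\alpha$ exactly when $\mathcal D(z)=2\cos\alpha$ [21]. By (15), $Y_\infty$ and $\bar Y_\infty$ solve $Pg=0$. Therefore $\mathcal D(0)=2\cos\Theta\in(-2,2)$.

The operator $K_\infty(\lambda)$ commutes with translation by $T$. Its fibers are
$$K_\alpha(\lambda)=\bar Y_\infty F_\lambda(P_{\alpha+\Theta})Y_\infty+Y_\infty F_\lambda(P_{\alpha-\Theta})\bar Y_\infty .$$
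They depend norm continuously on $\alpha$, so their spectra lie in that of $K_\infty(\lambda)$.

For small $\lambda>0$, write $\mathcal D(\lambda)=2\cos\alpha_\lambda$ with $\alpha_\lambda\to\Theta$ as $\lambda\to0$. Let $g_\lambda$ be a normalized eigenfunction of $P_{\alpha_\lambda}$ with eigenvalue $\lambda$. Take $\alpha=\alpha_\lambda+\Theta$ and the test function $f=g_\lambda/\bar Y_\infty$. Then $\|f\|\le1/\min|Y_\infty|$ and $\|Y_\infty f\|=1$.

The second term of $K_\alpha(\lambda)$ contributes exactly $F_\lambda(\lambda)=1/(2\lambda)$ to the quadratic form. In the first term, $\alpha+\Theta\to3\Theta$. By (16),
$$\cos3\Theta-\cos\Theta=-2\sin2\Theta\sin\Theta\ne0 .$$
So for small $\lambda$ the spectrum of $P_{\alpha+\Theta}$ avoids a fixed interval $(-c_0,c_0)$. Since $|F_\lambda(z)|\le1/|z|$,
$$\langle f,K_\alpha(\lambda)f\rangle\ge\frac1{2\lambda}-\frac1{c_0}>\|f\|^2$$
when $\lambda$ is small enough.

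**Step 4: infinitely many eigenvalues.** Fix such a $\lambda$. There is $g\in C_c^\infty(\mathbb R)$ with $\langle g,K_\infty(\lambda)g\rangle>\|g\|^2$. Take $M$ translates of $g$ by widely separated multiples of $T$. Their cross terms tend to zero with the separation, because distant translates converge weakly to zero. Hence $K_\infty(\lambda)-1$ is positive definite on their span. Step 2 then gives $\tau_M(\lambda/\sigma_i^2)>1$ for large $i$, as required.

**Step 5: nonlinear instability.** We use a theorem of Shatah and Strauss [22]. Suppose that $L$ generates a strongly continuous semigroup on a Banach space and has spectrum in the open right half-plane. Suppose also that $N$ is continuous and $\|N(z)\|\le C\|z\|^2$ near zero. Then the zero solution of $z_t=Lz+N(z)$ is unstable.

Apply this to $z=\Psi-\Psi_*$ in the real Banach space $H^2(\mathbb R^2;\mathbb C^2)$. The function $\Psi_*$ is bounded, and by elliptic regularity so are its derivatives. Thus $L$ is a bounded perturbation of $i\Delta$. The eigenfunctions of Step 1 lie in its domain $H^4$ by (17). The bound on $N$ holds because $H^2(\mathbb R^2)$ is an algebra. ∎

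## VI. Conclusion

The focusing Manakov system in the plane supports smooth ring skyrmions of every degree and with every number of rings. Those with finitely many rings are exponentially localized. Those with infinitely many rings have density of order $\rho^{-2/3}$ and ring radii growing like $j^{3/2}$. The ring pattern proposed in Ref. [12] therefore exists as a smooth solution, provided the two components have different winding numbers.

The stabilization proposed there does not occur in any of these families. The localized skyrmions can be made to collapse by an arbitrarily small increase of amplitude. The infinite-ring skyrmions are exponentially unstable, even to perturbations that preserve their symmetry.

We have not proved uniqueness or classified all ring skyrmions. Theorem 3 holds for all $\theta\in(0,1)$, but for $k\ge2$ we have proved monotone rotation only under condition (10), which holds below a non-explicit value of $\theta$. The interval of central densities in Theorem 7 is explicit, but we do not claim that it is optimal.

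## Appendix A: An energy inequality for scalar vortices

Let $V$ be a nonzero, regular, decaying solution of
$$V''+V'/\rho-\ell^2V/\rho^2-V+V^3=0 .$$
We show that $h=V'^2-V^2+V^4/2$ is positive on $(0,\infty)$. Define
$$G=\rho^{4/3}\Big[h+\frac{2VV'}{3\rho}-\Big(\ell^2-\frac29\Big)\frac{V^2}{\rho^2}\Big].$$
Differentiation gives
$$h'=-\frac{2V'}\rho\Big(V'-\frac{\ell^2V}\rho\Big),\qquad G'=\frac23\rho^{-5/3}\Big(2\ell^2-\frac29-\rho^2\Big)V^2 .$$
The function $G$ is $O(\rho^{2\ell-2/3})$ at the origin and decays exponentially at infinity. It first increases and then decreases, so $G>0$ on $(0,\infty)$.

Suppose $h\le0$ at some point. There $V\ne0$, since otherwise $h=V'^2>0$. The inequality $G>0$ then gives
$$\frac{V'}V>\Big(\frac{3\ell^2}2-\frac13\Big)\frac1\rho>\frac{\ell^2}\rho ,$$
and so $h'<0$. Thus $h$ decreases strictly from that point onwards. This is incompatible with $h(\infty)=0$.

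## Appendix B: The limiting orbits

Let $Y_\infty$ solve (15), with energy $\mathcal E_\infty$ and angular momentum $c>0$. Then $X=|Y_\infty|^2$ satisfies $\ddot X=4\mathcal E_\infty-3X^2$ and
$$\dot X^2=8\mathcal E_\infty X-2X^3-4c^2=2(X_2-X)(X-X_1)(X+X_1+X_2).$$
Here $0<X_1\le X_2$ and $c^2=X_1X_2(X_1+X_2)/2$. The argument of $Y_\infty$ increases at the rate $c/X$.

If $X_1<X_2$, then $X$ oscillates periodically between these two values. Let $T$ be its period. Over one period the argument increases by
$$\Theta=\int_{X_1}^{X_2}\frac{\sqrt{X_1X_2}}{X\sqrt{(X_2-X)(X-X_1)}}\,\sqrt{\frac{X_1+X_2}{X+X_1+X_2}}\;dX .$$
The first factor integrates to $\pi$. The second lies strictly between $1/\sqrt2$ and $1$. Hence $\pi/\sqrt2<\Theta<\pi$, which proves (16).

If $X_1=X_2$, the orbit is a circle with angular velocity $\sqrt{X_1}$. Then (16) holds with $T=3\pi/(4\sqrt{X_1})$ and $\Theta=3\pi/4$.
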